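\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Ran}{\mathop{\rm Ran}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathbf M}

\begin{document}

\title{Radiated energy and the asymptotic stability of ground states
of the nonlinear Schr\"odinger equation}
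\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cuccagna's theorem on the asymptotic stability in
$H^1(\R^3)$ of ground states of the NLS with a potential. The hypotheses are
the original ones, and allow any number of internal modes of any multiplicity.
Like Cuccagna and Maeda, we subtract a refined profile from the solution. We then
obtain the decay of the internal modes from the radiation they emit: the Fermi
golden rule gives the rate at which the radiation gains energy, and orbital
stability bounds that energy. The proof needs no canonical coordinates, no
symplectic orthogonality to the profile and no continuation argument.
\end{abstract}

\section{Introduction}

This paper concerns solutions of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\im u_t=-\Delta u+Vu+\beta(|u|^2)u,\qquad u(0)=u_0\in H^1(\R^3),
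\end{equation}
which start near a ground state $\phi_\omega$. Under the conditions of Weinstein
\cite{W2}, see also \cite{GSS}, they stay near its orbit for all times. Cuccagna
\cite{Cu11} proved that, under further spectral and nondegeneracy conditions,
they split as $t\to\pm\infty$ into a ground state and a free wave. Our purpose is
to give a simpler proof of his theorem.

The study of asymptotic stability for \eqref{NLS} goes back to Soffer and
Weinstein \cite{SW1} and to Buslaev and Perelman \cite{BP}. The use of the
endpoint Strichartz estimate to reach the energy space is due to Gustafson,
Nakanishi and Tsai \cite{GNT}. The main obstacle comes from the nonzero
eigenvalues of the linearization, the internal modes, which do not decay in the
linear approximation. They decay because some of their products oscillate at
frequencies in the continuous spectrum and so emit radiation. This is the
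nonlinear Fermi golden rule of \cite{Si,BP,SW2}. Gang and Sigal \cite{GS} treated
one eigenvalue far from the continuous spectrum, assuming that a coefficient in
the equation of the mode has the sign of a damping. Cuccagna and Mizumachi
\cite{CMi} deduced that sign from orbital stability, but had to keep a sign
hypothesis when there are several eigenvalues. In \cite{Cu11} the sign is
obtained in general, by constructing Darboux coordinates and then a Birkhoff
normal form in the manner of \cite{BC}. See \cite{Ba} for an extension to moving
solitons and \cite{CMs} for a survey.

The simplest proof known to us, and the closest to ours, is that of Cuccagna and
Maeda \cite{CM2}, written for the translation invariant equation. It replaces the
changes of coordinates by a \emph{refined profile}, a notion introduced in
\cite{CM1}. This is a family of approximate solutions parametrized by the
discrete modes. The family is corrected so that its residual is orthogonal to its
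tangent space, and the damping is then extracted from the motion of the discrete
modes.

We keep the refined profile, but we never look for a damping term in the
equations of the discrete modes. Let $y(t)$ be the vector of the lowest monomials
in these modes that can radiate. The radiation $f$ solves a linear equation with
a source linear in $y$, up to small errors. Its linearized energy therefore grows
on average at a rate comparable to $|y|^2$. By orbital stability this energy is
always $O(\epsilon^2)$, where $\epsilon$ is the size of the perturbation. Hence
$\int|y|^2dt\lesssim\epsilon^2$, which is the estimate that governs the problem.
This shortens the proof in three ways.

First, the rate is a nonnegative quadratic form in the source, so no identity
between the coefficients of the discrete and of the continuous equations is
needed. The profile has no orthogonality condition to satisfy, and we can
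modulate with one fixed spectral projection. Second, of the discrete modes we
only need to know that each component of $y$ oscillates at approximately its
linear frequency. The profile is then given by a single recursion without case
distinctions, and it stops at the order of the first resonance. Third, the errors
carry a small factor which comes from orbital stability alone, so they are
absorbed directly. The continuation argument of \cite{CMi,Cu11} disappears. So do
the decay estimate for $e^{-\im t\cH}(\cH-\tau-\im0)^{-1}$ and the splitting of
the continuous spectrum into two halves. The only decay estimate we quote for the
linearization $\cH$ is the usual one for $e^{-\im t\cH}$.

Several ingredients are borrowed. Section \ref{sec:profile} is a reduced form of
the construction in \cite{CM1,CM2}. The treatment of the time dependent phase in
Lemma \ref{lem:linear} is Beceanu's \cite{Be}. Orbital stability was used in
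connection with the golden rule in \cite{CMi}, as recalled above. The principle
that finite radiated energy and a nondegenerate coupling force relaxation is
found in Komech, Spohn and Kunze \cite{KSK}, for a particle coupled to a wave
field. What we believe to be new is the use of this principle for the internal
modes of \eqref{NLS}, in Section \ref{sec:FGR}. Unlike \cite{Ba,CM2}, we do not
treat moving solitons.

The proof occupies Sections \ref{sec:profile}--\ref{sec:disp} and uses no result
of \cite{Cu11} or \cite{CM2}. In \cite{Cu11} the golden rule hypothesis is
expressed through the coefficients of the normal form. Section \ref{sec:compare},
on which the proof does not depend, shows that it is the same as ours.

\section{Statement of the main result}

Our hypotheses are those of \cite{Cu11}.

\begin{itemize}
\item[(H1)] $\beta\in C^\infty(\R,\R)$ and $\beta(0)=0$.
\item[(H2)] For some $p\in(1,5)$ and all $k\ge0$, we have
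$|\frac{d^k}{dv^k}\beta(v^2)|\le C_k|v|^{p-k-1}$ when $|v|\ge1$.
\item[(H3)] $V$ is real and smooth, and $V$ and each of its derivatives decay
exponentially.
\item[(H4)] For $\omega$ in an open interval $\mathcal O$ there is a $C^1$ family
of ground states $\phi_\omega>0$, which solve
$(-\Delta+V+\omega+\beta(\phi_\omega^2))\phi_\omega=0$.
\item[(H5)] $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$ in $\mathcal O$.
\item[(H6)] $L_+=-\Delta+V+\omega+\beta(\phi_\omega^2)
+2\beta'(\phi_\omega^2)\phi_\omega^2$ has trivial kernel and exactly one negative
eigenvalue.
\item[(H7)] The linearization $\cH_\omega$, see \eqref{eq:H}, has positive
eigenvalues $\lambda_1(\omega)\le\dots\le\lambda_m(\omega)$, repeated according
to multiplicity. The number $m\ge0$ and the multiplicities do not depend on
$\omega$. There are integers $N_j\ge1$ with
$N_j\lambda_j(\omega)<\omega<(N_j+1)\lambda_j(\omega)$. We put $N=N_1$.
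\item[(H8)] $\mu\cdot\lambda(\omega)\ne\omega$ for all $\mu\in\Z^m$ with
$|\mu|\le2N+3$.
\item[(H9)] The distinct values among the $\lambda_j(\omega)$ satisfy no
nontrivial linear relation with an integer coefficient vector $\mu$ such that
$|\mu|\le2N+3$.
\item[(H10)] The only eigenvalues of $\cH_\omega$ are $0$ and the
$\pm\lambda_j(\omega)$, and there is no resonance at $\pm\omega$.
\item[(H11)] The Fermi golden rule \eqref{eq:FGR} of Section \ref{sec:FGR} holds.
\end{itemize}

\begin{remark}
We have written the sign of $\beta$ in (H4) and (H6) so that it agrees with
\eqref{NLS}. The statement of \cite[Theorem 2.2]{Cu11} lists only (H1)--(H10),
but (H11) is a standing hypothesis of that paper and is used in its proof.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\omega_1\in\mathcal O$ and assume {\rm(H1)--(H11)}. There are
$\epsilon_0,C>0$ with the following property. If
$\epsilon:=\inf_{\gamma\in\R}\|u_0-e^{\im\gamma}\phi_{\omega_1}\|_{H^1}<\epsilon_0$,
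then the solution of \eqref{NLS} is global, and there are
$\omega_\pm\in\mathcal O$, $h_\pm\in H^1$ and $\theta\in C^1(\R,\R)$ with
$\|h_\pm\|_{H^1}+|\omega_\pm-\omega_1|\le C\epsilon$ and
\begin{equation}\label{eq:scatt}
\lim_{t\to\pm\infty}
\|u(t)-e^{\im\theta(t)}\phi_{\omega_\pm}-e^{\im t\Delta}h_\pm\|_{H^1}=0 .
\end{equation}
Moreover $u=e^{\im\theta(t)}\phi_{\omega(t)}+A(t,x)+\widetilde u(t,x)$, where
$\omega(t)\to\omega_\pm$ as $t\to\pm\infty$, where for every $n$ we have
$|A(t,x)|\le C_n(t)\langle x\rangle^{-n}$ with $C_n(t)\to0$ as $|t|\to\infty$,
and where
\begin{equation}\label{eq:Str}
\|\widetilde u\|_{L^r(\R,W^{1,q})}\le C\epsilon
\quad\text{whenever } \tfrac2r+\tfrac3q=\tfrac32,\ 2\le q\le6 .
\end{equation}
\end{theorem}

We close this section with some notation. The product
$(f,h)=\int f\cdot\overline h\,dx$ is Hermitian, $\cS$ is the Schwartz class, and
$L^{2,s}$ has norm $\|\langle x\rangle^sf\|_{L^2}$. Note that
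$L^6\subset L^{2,-2}$ and $L^{2,2}\subset L^{6/5}$. Implicit constants do not
depend on $\epsilon$, on the solution, or on the time interval. We shrink
$\mathcal O$ around $\omega_1$ and decrease $\epsilon_0$ when needed. If $m=0$,
everything that refers to the variables $z$ and $y$ is to be omitted.

\section{Linearization and set up}\label{sec:setup}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\cC U=\sigma_1\overline U$. We call $U$ \emph{real} if $\cC U=U$. For the real
vector $U={}^t(u,\overline u)$, equation \eqref{NLS} reads
\[
\im\dot U=\cF(U):=\sigma_3(-\Delta+V)U+g(U),\qquad g(U):=\beta(U_1U_2)\sigma_3U,
\]
and $\cF$ commutes with $e^{\im\theta\sigma_3}$. With
$\Phi_\omega={}^t(\phi_\omega,\phi_\omega)$ we have
$\cF(\Phi_\omega)+\omega\sigma_3\Phi_\omega=0$. The linearization is
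\begin{equation}\label{eq:H}
\begin{aligned}
\cH_\omega&=\cF'(\Phi_\omega)+\omega\sigma_3=\sigma_3(-\Delta+\omega)+\cV_\omega,\\
\cV_\omega&=\sigma_3\big[V+\beta(\phi_\omega^2)
+\beta'(\phi_\omega^2)\phi_\omega^2(1+\sigma_1)\big].
\end{aligned}
\end{equation}
The operator $\sigma_3\cH_\omega$ is selfadjoint, and
$\cC\cH_\omega=-\cH_\omega\cC$.

We recall the standard spectral picture, see \cite{W1,CPV}. The essential
spectrum of $\cH_\omega$ is $\R\setminus(-\omega,\omega)$. The generalized kernel
is spanned by $\im\sigma_3\Phi_\omega$ and $\partial_\omega\Phi_\omega$. The
nonzero eigenvalues are semisimple. We choose eigenvectors $\xi_j(\omega)$ for
the $\lambda_j(\omega)$ with $(\sigma_3\xi_j,\xi_l)=\delta_{jl}$, and we put
$\xi_{-j}=\cC\xi_j$ and $\lambda_{-j}=-\lambda_j$. \emph{From now on $j$ ranges
over $\pm1,\dots,\pm m$.} The vectors $\im\sigma_3\Phi_\omega$,
$\partial_\omega\Phi_\omega$, $\xi_j(\omega)$ form a basis of the range of the
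Riesz projection $P_d(\omega)$ onto the discrete spectrum. By (H6), (H7) and
elliptic regularity, they can be taken in $C^\infty(\mathcal O,\cS)$. Off the
spectrum, the resolvent of $\cH_\omega$ acts on $\cS$ and depends smoothly on
$\omega$. Indeed this is true for $\sigma_3(-\Delta+\omega)$, and $\cV_\omega$ is
a relatively compact perturbation in every weighted Sobolev space.

When we omit the argument $\omega$ in $\Phi,\cH,\cV,\lambda_j,\xi_j,P_d$, it is
equal to $\omega_1$. We set
\[
P_c=1-P_d,\qquad \cH_0=\sigma_3(-\Delta+\omega_1),\qquad L=\sigma_3\cH .
\]
Besides the Strichartz estimates for $e^{\im t\Delta}$, endpoint included
\cite{KT}, we quote the following three classical facts.

\begin{itemize}
\item[(A)] \emph{Well posedness and orbital stability} \cite{Ca,W2,GSS}. For
small $\epsilon$ the solution is global, conserves the $L^2$ norm, belongs to
$C(\R,H^1)\cap C^1(\R,H^{-1})\cap L^2_{loc}(\R,W^{1,6})$, and satisfies
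\[
\sup_t\inf_\gamma\|u(t)-e^{\im\gamma}\phi_{\omega_1}\|_{H^1}\lesssim\epsilon .
\]
\item[(B)] \emph{Positivity} \cite{W1,W2}. We have $(Lf,f)\ge0$ if $f\in H^1$ and
$(f,\Phi)=0$. This applies on $\Ran P_c$, because
$P_c^*\Phi=\sigma_3P_c\sigma_3\Phi=0$.
\item[(C)] \emph{Linear dispersion} \cite{Cu01,CPV}, see also \cite{Sch} and
\cite[Section 2]{CMi}. In the absence of embedded eigenvalues and threshold
resonances, $e^{-\im t\cH}P_c$ is uniformly bounded on $L^2$, and its norm from
$L^1$ to $L^\infty$ is $O(|t|^{-3/2})$.
\end{itemize}
We use (C) through its consequence
\begin{equation}\label{eq:decay}
\|e^{-\im t\cH}P_c\|_{L^{2,2}\to L^{2,-2}}\lesssim\langle t\rangle^{-3/2},
\end{equation}
which also holds for $e^{-\im t\cH_0}$. For $\tau\in\R$ and $G\in P_c\cS$ it gives
a meaning, in $L^{2,-2}$, to the outgoing resolvent
\begin{equation}\label{eq:res}
R(\tau)G:=\im\int_0^\infty e^{\im\tau s}e^{-\im s\cH}G\,ds
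=\lim_{\delta\searrow0}(\cH-\tau-\im\delta)^{-1}G .
\end{equation}

Here is the idea of the proof in a model case; nothing later relies on this
paragraph. Suppose that $\im\dot f=\cH f+y(t)G$, with $e^{\im\tau t}y(t)$ slowly
varying. In a bounded region $f$ is close to $-yR(\tau)G$. Hence
\[
\tfrac d{dt}(Lf,f)=2\Im(yLG,f)\approx2|y|^2\Im(R(\tau)G,LG).
\]
If the last coefficient is positive and $\|f\|_{H^1}\lesssim\epsilon$ for all
times, then $\|y\|_{L^2_t}\lesssim\epsilon$. The next two sections bring
\eqref{NLS} to this form.

\section{The refined profile}\label{sec:profile}

For $z\in\C^m$ put $z_{-j}=\overline z_j$ and
$\partial_j=\partial/\partial z_j$. For $k=(\mu,\nu)\in\N_0^m\times\N_0^m$ write
$z^k=z^\mu\overline z^\nu=\prod_jz_j^{k_j}$ and $\overline k=(\nu,\mu)$. We denote
by $e_j$ the index of the monomial $z_j$, and we identify $\alpha\in\N_0^m$ with
$(\alpha,0)$. With $\lambda=(\lambda_1,\dots,\lambda_m)$, the \emph{frequency} of
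$k$ is $\tau_k=\lambda\cdot(\mu-\nu)$ and its \emph{weight} is
$\lambda\cdot(\mu+\nu)$. We also write
$\tau_k(\omega)=\lambda(\omega)\cdot(\mu-\nu)$.

We call $k$, or $z^k$, \emph{low} if the weight is less than $\omega_1$ and
\emph{high} if it is greater. Indices with $|k|\le1$ are low, those with
$|k|\ge N+1$ are high, and by (H8) every index is either low or high. Let $\M$ be
the finite set of the high $k$ such that all proper divisors of $z^k$ are low.
Set
\[
\M_+=\{\alpha\in\N_0^m:(\alpha,0)\in\M\},\qquad
y=(y_k)_{k\in\M},\qquad y_k=z^k .
\]
Every high monomial is a multiple of some $y_k$. So for $|z|\le1$ we have
\begin{equation}\label{eq:mon}
|z|^{N+1}\lesssim|y|\lesssim|z|^2,\qquad
|z^k|\le|z||y|\ \text{ if $k$ is high and }k\notin\M .
\end{equation}
Since $(\mu,\nu)\in\M$ exactly when $\mu+\nu\in\M_+$, and since
$\tau_k\le\lambda\cdot\mu<\omega_1$ if $k\in\M$ and $\nu\neq0$, we also have
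\begin{equation}\label{eq:M}
|y|^2\approx\sum_{\alpha\in\M_+}|z^\alpha|^2,\qquad
\{k\in\M:\tau_k>\omega_1\}=\M_+ .
\end{equation}
Finally, (H9) gives
\begin{equation}\label{eq:nonres}
\lambda\cdot\alpha\notin\sigma(\cH)\quad
\text{if $\alpha\in\N_0^m$ is low and $|\alpha|\ge2$.}
\end{equation}

Given a function $\Psi(\omega,z)$ and $x=(x_\theta,x_\omega,(x_j))\in\C^{2+2m}$,
let
\[
D(\omega,z)x=\im x_\theta\sigma_3\Psi+x_\omega\partial_\omega\Psi
+\sum_jx_j\partial_j\Psi .
\]
We call $x$ real if $x_\theta,x_\omega\in\R$ and $x_{-j}=\overline x_j$. In that
case $Dx$ is the velocity of $e^{\im\theta\sigma_3}\Psi(\omega,z)$ at $\theta=0$
when $(\theta,\omega,z)$ moves with velocity $x$.

\begin{proposition}\label{prop:profile}
There are a real function $\Psi(\omega,z)$ with values in $\cS$ and a real field
$X(\omega,z)$ with values in $\C^{2+2m}$, both polynomial in $(z,\overline z)$ and
smooth in $\omega$, such that
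\begin{equation}\label{eq:first}
\begin{aligned}
\Psi&=\Phi_\omega+\textstyle\sum_jz_j\xi_j(\omega)+O(|z|^2),\\
X&=\big(\omega,0,(-\im\lambda_j(\omega)z_j)\big)+O(|z|^2),
\end{aligned}
\end{equation}
and such that the following holds for small $\kappa:=|\omega-\omega_1|+|z|$. The
residual $\cR:=\cF(\Psi)-\im DX$, whose Taylor coefficients in $(z,\overline z)$
we denote by $\cR_k(\omega)$, satisfies
\begin{equation}\label{eq:resid}
\cR=\sum_{k\in\M}y_k\cR_k(\omega_1)+O(\kappa|y|)\quad\text{in }\cS .
\end{equation}
Moreover
\begin{equation}\label{eq:Xj}
|z^{l-e_j}(\im X_j-\lambda_jz_j)|\lesssim\kappa|y|\quad
\text{if $l\in\M$ and $l_j\ge1$.}
\end{equation}
\end{proposition}

\begin{proof}
Start with $\Psi$ and $X$ equal to the explicit terms in \eqref{eq:first}. Then
$\cR=O(|z|^2)$, and $D(\omega,0)$ is an isomorphism of $\C^{2+2m}$ onto
$\Ran P_d(\omega)$.

For $n=2,\dots,N$ in turn, add to $\Psi$ and to $X$ the terms
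$\sum z^k\psi_k(\omega)$ and $\sum z^kx_k(\omega)$, summed over the low $k$ with
$|k|=n$. This changes $\cR$ by
\[
\sum z^k\big[(\cH_\omega-\tau_k(\omega))\psi_k-\im D(\omega,0)x_k\big]
+O(|z|^{n+1}).
\]
Since $k$ is low, $|\tau_k|<\omega_1$. Let $\Pi_k(\omega)$ be the Riesz projection
of $\cH_\omega$ for a small circle centered at $\tau_k$. It is $0$ if $\tau_k$ is
not an eigenvalue of $\cH$. We cancel the current coefficient $\cR_k$ by choosing
\begin{equation}\label{eq:rec}
\im D(\omega,0)x_k=\Pi_k\cR_k,\qquad
\psi_k=-(\cH_\omega-\tau_k(\omega))^{-1}(1-\Pi_k)\cR_k .
\end{equation}
The operators applied to $\cR_k$ are contour integrals of the resolvent, so $x_k$
and $\psi_k\in\cS$ are smooth in $\omega$. If $\Psi$ and $X$ are real before this
step, then $\cC\cR=-\cR$, that is $\cC\cR_k=-\cR_{\overline k}$. Hence
\eqref{eq:rec} gives $\cC\psi_k=\psi_{\overline k}$ and
$\cC D(\omega,0)x_k=D(\omega,0)x_{\overline k}$, and $\Psi$ and $X$ remain real.

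At the end $\cR_k=0$ for all low $k$. Taylor's formula with remainder
$O(|z|^{N+2})$ and \eqref{eq:mon} give \eqref{eq:resid}.

By reality it suffices to prove \eqref{eq:Xj} for $j>0$. The term
$(\lambda_j(\omega)-\lambda_j)z_j$ of $\im X_j-\lambda_jz_j$ contributes
$O(\kappa|y_l|)$. By \eqref{eq:rec}, the other terms are multiples of low
monomials $z^\mu\overline z^\nu$ of degree at least $2$ and of frequency
$\lambda_j$. By \eqref{eq:nonres} we have $\nu\ne0$, so
$\lambda\cdot\mu>\lambda_j$. Thus $z^{l-e_j}z^\mu$ is high, and
$|z^{l-e_j}z^\mu\overline z^\nu|\le|z||y|$.
\end{proof}

We define the \emph{sources}
\begin{equation}\label{eq:G}
G_k:=P_c\cR_k(\omega_1)\in P_c\cS,\qquad k\in\M .
\end{equation}

\section{Reformulation of the equation}\label{sec:reform}

\begin{proposition}\label{prop:system}
For small $\epsilon$ there are $C^1$ functions $\theta,\omega,z$ of $t\in\R$ such
that
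\begin{equation}\label{eq:ansatz}
U=e^{\im\theta\sigma_3}(\Psi(\omega,z)+f),\qquad P_df=0,\qquad
|\omega-\omega_1|+|z|+\|f\|_{H^1}\lesssim\epsilon .
\end{equation}
Set $a=\dot\theta-\omega_1$, $b=|y|+\|f\|_{W^{1,6}}$ and
$F_0=\sum_{k\in\M}y_kG_k$. Then $|a|\lesssim\epsilon$ and
\begin{gather}
\im\dot f=(\cH+a\sigma_3)f+F_0+F,\qquad
\|F\|_{W^{1,6/5}}\lesssim\epsilon b,\label{eq:f}\\
|\im\dot y_k-\tau_ky_k|\lesssim\epsilon b\qquad(k\in\M).\label{eq:y}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Modulation.} For real $U\in H^{-1}$, the map
\[
(\theta,\omega,z,U)\mapsto P_d\big(e^{-\im\theta\sigma_3}U-\Psi(\omega,z)\big)
\]
is smooth, with values in the real vectors of $\Ran P_d$. It vanishes at
$(0,\omega_1,0,\Phi)$, where its differential in $(\theta,\omega,z)$ is the
isomorphism $-D(\omega_1,0)$. The implicit function theorem, gauge covariance and
(A) give \eqref{eq:ansatz}, after we lift $\theta$ from $\R/2\pi\Z$ to $\R$.

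\emph{The nonlinear term.} Let $\cN=g(\Psi+f)-g(\Psi)-g'(\Phi)f$. We claim that
\begin{equation}\label{eq:N}
\|\cN\|_{L^{6/5}}\lesssim\epsilon\|f\|_{L^6},\qquad
\|\cN\|_{W^{1,6/5}}\lesssim\epsilon\|f\|_{W^{1,6}} .
\end{equation}
We have
\begin{align*}
\cN&=\int_0^1[g'(\Psi+sf)-g'(\Phi)]f\,ds,\\
\nabla\cN&=[g'(\Psi+f)-g'(\Phi)]\nabla f
+\int_0^1[g''(\Psi+sf)(f,\nabla\Psi)-g''(\Phi)(f,\nabla\Phi)]\,ds .
\end{align*}
By (H1)--(H2), on real vectors $|g''(U)|\lesssim|U|+|U|^3$ and
$|g'''(U)|\lesssim1+|U|^2$. With $\rho=\langle x\rangle^{-3}$, the functions
$\Phi$ and $\nabla\Phi$ are $O(\rho)$, while $\Psi-\Phi$ and its gradient are
$O(\epsilon\rho)$. Therefore
\[
|\cN|\lesssim w|f|,\qquad|\nabla\cN|\lesssim w(|f|+|\nabla f|),\qquad
w:=\epsilon\rho+\rho|f|+|f|^2+|f|^4 .
\]
Sobolev's inequality gives $\|w\|_{L^{3/2}}\lesssim\epsilon$, and H\"older's
inequality gives \eqref{eq:N}.

\emph{The equations.} Let $d=(\dot\theta,\dot\omega,(\dot z_j))-X(\omega,z)$.
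Inserting \eqref{eq:ansatz} in $\im\dot U=\cF(U)$ we find
\begin{equation}\label{eq:raw}
\im\dot f=(\cH+a\sigma_3)f+\cR+\cN-\im Dd .
\end{equation}
Apply $P_d$, which annihilates $\dot f$ and $\cH f$. As $P_dD$ is close to the
isomorphism $D(\omega_1,0)$, we obtain
$|d|\lesssim|y|+(|a|+\epsilon)\|f\|_{L^6}$. By \eqref{eq:first} we have
$|a|\le|d|+C\epsilon$. Since $\|f\|_{L^6}\lesssim\epsilon$, it follows that
\begin{equation}\label{eq:d}
|d|\lesssim|y|+\epsilon\|f\|_{L^6}\lesssim\epsilon^2,\qquad|a|\lesssim\epsilon .
\end{equation}
Applying $P_c$ to \eqref{eq:raw} gives the equation in \eqref{eq:f}, with
\[
F=(P_c\cR-F_0)+P_c\cN-\im P_cDd-aP_d\sigma_3f .
\]
Each of the four terms is $O(\epsilon b)$ in $W^{1,6/5}$, by \eqref{eq:resid},
\eqref{eq:N}, \eqref{eq:d} and the identity $P_cD(\omega_1,0)=0$. Finally,
\[
\im\dot y_k-\tau_ky_k=\sum_jk_jz^{k-e_j}(\im X_j-\lambda_jz_j+\im d_j),
\]
and \eqref{eq:y} follows from \eqref{eq:Xj}, \eqref{eq:d} and $|k|\ge2$.
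\end{proof}

In the next section we prove the following estimate.

\begin{theorem}\label{thm:bounds}
For small $\epsilon$ we have
$\|y\|_{L^2(\R)}+\|f\|_{L^2(\R,W^{1,6})}\lesssim\epsilon$.
\end{theorem}

\begin{proof}[Theorem \ref{thm:bounds} implies Theorem \ref{thm:main}]
Denoting first components by the index $1$, set
\[
\widetilde u=e^{\im\theta}f_1,\qquad
A=e^{\im\theta}(\Psi(\omega,z)-\Phi_\omega)_1 .
\]
By \eqref{eq:f}, the function
$\im\widetilde u_t+\Delta\widetilde u=e^{\im\theta}(\cV f+F_0+F)_1$ is
$O(\epsilon)$ in $L^2(\R,W^{1,6/5})$. The free Strichartz estimates give
\eqref{eq:Str}. They also show that $e^{-\im t\Delta}\widetilde u(t)$ has limits
$h_\pm$ in $H^1$ as $t\to\pm\infty$, with $\|h_\pm\|_{H^1}\lesssim\epsilon$.

By \eqref{eq:y} we have $y\in H^1(\R)$. So $y(t)\to0$, and $z(t)\to0$ by
\eqref{eq:mon}. Thus $A(t)\to0$ in $\cS$. Since $e^{\im t\Delta}h_\pm$ tends
weakly to $0$ and the $\phi_{\omega(t)}$ lie in a compact subset of $L^2$,
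conservation of mass gives
\[
\|u_0\|_{L^2}^2=\|\phi_{\omega(t)}\|_{L^2}^2+\|h_\pm\|_{L^2}^2+o(1)
\quad\text{as }t\to\pm\infty .
\]
By (H5), $\omega(t)$ has limits $\omega_\pm$, and
$|\omega_\pm-\omega_1|\lesssim\epsilon$ by \eqref{eq:ansatz}. This yields
\eqref{eq:scatt}.
\end{proof}

\section{Dispersion}\label{sec:disp}

To prove Theorem \ref{thm:bounds} we use only \eqref{eq:f}, \eqref{eq:y} and the
facts
\[
P_df=0,\qquad|a|+\|f\|_{H^1}\lesssim\epsilon,\qquad|y|\lesssim\epsilon^2 .
\]
These hold at all times, so the origin of time plays no role. It is therefore
enough to show that, on $I=[0,T]$ and uniformly in $T$,
\begin{equation}\label{eq:goal}
B:=\epsilon+\|b\|_{L^2(I)}\lesssim\epsilon .
\end{equation}
Note that $B$ is finite by (A). In this section all time norms are over $I$, and
we put $Y=L^2_tL^{2,-2}$ and $Y^*=L^2_tL^{2,2}$. We will twice use the bound
\begin{equation}\label{eq:int}
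\int_0^\infty\min(1,\delta\langle s\rangle)\langle s\rangle^{-3/2}ds
\lesssim\delta^{1/2}.
\end{equation}

\subsection{The radiation in terms of its source}

Following \cite{Be}, we move the discrete spectrum to the lower half plane. Let
\[
\widetilde\cH=\cH P_c-\im P_d=\cH_0+W,\qquad W=\cV-(\cH+\im)P_d .
\]
The operator $W$ and its commutators with $\nabla$ are bounded from $L^{2,-2}$ to
$L^{2,2}$. For $t\ge0$, the operator
$e^{-\im t\widetilde\cH}=e^{-\im t\cH}P_c+e^{-t}P_d$ obeys the bound
\eqref{eq:decay}. Hence
\[
KF(t):=-\im\int_0^te^{-\im(t-s)\widetilde\cH}F(s)\,ds
\]
defines a bounded operator from $Y^*$ to $Y$.

\begin{lemma}\label{lem:linear}
Let $a$ be real with $\|a\|_{L^\infty}\le\delta$, and let $\delta$ be small. If
$v\in C(I,L^2)$ solves $\im\dot v=(\widetilde\cH+a\sigma_3)v+F_0+F$ with
$F_0\in Y^*$ and $F\in L^2_tL^{6/5}$, then
\begin{align}
\|v-KF_0\|_Y&\lesssim\|v(0)\|_{L^2}+\|F\|_{L^2_tL^{6/5}}
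+\delta^{1/2}\|F_0\|_{Y^*},\label{eq:lin1}\\
\|v\|_{L^2_tL^6}&\lesssim\|v(0)\|_{L^2}+\|F\|_{L^2_tL^{6/5}}
+\|F_0\|_{Y^*}.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $S_a(t,s)=e^{-\im\sigma_3\int_s^ta}e^{-\im(t-s)\cH_0}$ and
$K_aF(t)=-\im\int_0^tS_a(t,s)F(s)\,ds$. On each component, $S_a$ is a free
Schr\"odinger evolution conjugated by a phase which depends only on time. So it
satisfies the Strichartz estimates uniformly in $a$. Since
$|e^{\pm\im\int_s^ta}-1|\le\min(2,\delta|t-s|)$, the free case of
\eqref{eq:decay} and \eqref{eq:int} give
\[
\|K_a-K_0\|_{Y^*\to Y}\lesssim\delta^{1/2}.
\]
Duhamel's formula $v=S_a(t,0)v(0)+K_a(Wv+F_0+F)$ can be written as
\[
v=K_0(Wv+F_0)+\varrho,\qquad
\varrho:=S_a(t,0)v(0)+K_aF+(K_a-K_0)(Wv+F_0).
\]
Apply $1+KW$, which is bounded on $Y$. We have $(1+KW)K_0=K$, again by Duhamel's
formula, and so $v-KF_0=(1+KW)\varrho$. Therefore
\[
\|v-KF_0\|_Y\lesssim\|v(0)\|_{L^2}+\|F\|_{L^2_tL^{6/5}}
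+\delta^{1/2}\big(\|v\|_Y+\|F_0\|_{Y^*}\big).
\]
As $\|v\|_Y\le\|v-KF_0\|_Y+C\|F_0\|_{Y^*}$, for small $\delta$ we get
\eqref{eq:lin1}. This bounds $Wv$ in $Y^*\subset L^2_tL^{6/5}$, and
\eqref{eq:lin2} follows from the Strichartz estimates for $S_a$.
\end{proof}

\begin{lemma}\label{lem:rad}
For small $\epsilon$ we have
\begin{gather}
B\lesssim\epsilon+\|y\|_{L^2},\label{eq:B}\\
\Big\|f+\sum_{k\in\M}y_kR(\tau_k)G_k\Big\|_Y
\lesssim\epsilon+\epsilon^{1/2}B.\label{eq:out}
\end{gather}
\end{lemma}

\begin{proof}
Since $\cH f=\widetilde\cH f$, Lemma \ref{lem:linear} applies to $f$ with
$\delta=C\epsilon$. It also applies to $\nabla f$, with sources $\nabla F_0$ and
$\nabla F+[\nabla,W]f$, where the last term is controlled by the estimate for
$f$. Thus \eqref{eq:lin2} gives
$\|f\|_{L^2_tW^{1,6}}\lesssim\epsilon+\|y\|_{L^2}+\epsilon B$, which implies
\eqref{eq:B}. From \eqref{eq:lin1} we get
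$\|f-KF_0\|_Y\lesssim\epsilon+\epsilon^{1/2}B$.

For the rest of this proof replace $y(t)$ by $0$ for $t<0$. By \eqref{eq:res},
\[
KF_0(t)+\sum_ky_k(t)R(\tau_k)G_k
=-\im\sum_k\int_0^\infty\big[y_k(t-s)-e^{\im\tau_ks}y_k(t)\big]
e^{-\im s\cH}G_k\,ds .
\]
By \eqref{eq:y}, the bracket is $O(\epsilon\int_{t-s}^tb)$ if $t\ge s$. It is
$O(\epsilon^2)$ if $t<s$. Its norm in $L^2_t$ is therefore
$O(s\epsilon B+s^{1/2}\epsilon^2)$, and it is also at most $2B$. So this norm is
$O(B\min(1,\epsilon\langle s\rangle))$. By \eqref{eq:decay} and \eqref{eq:int},
the right hand side is $O(\epsilon^{1/2}B)$ in $Y$. This proves \eqref{eq:out}.
\end{proof}

\subsection{The Fermi golden rule}\label{sec:FGR}

For $\tau\in\R$ and $G\in P_c\cS$ set
\begin{equation}\label{eq:Gamma}
\Gamma_\tau(G):=\Im(R(\tau)G,LG)=\tau\Im(R(\tau)G,\sigma_3G).
\end{equation}
The two expressions agree because $L=\cH^*\sigma_3$ and
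$\cH R(\tau)G=\tau R(\tau)G+G$.

\begin{lemma}\label{lem:pos}
We have $\Gamma_\tau(G)\ge0$ for all $\tau\in\R$ and $G\in P_c\cS$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $w=(\cH-\tau-\im\delta)^{-1}G\in\Ran P_c$. Since
$(Lw,\cH w)$ and $(Lw,w)$ are real, (B) gives
\[
\Im(w,LG)=\Im(Lw,(\cH-\tau-\im\delta)w)=\delta(Lw,w)\ge0 .
\]
Now let $\delta\searrow0$.
\end{proof}

We can now state the last hypothesis, for the sources \eqref{eq:G}.

\begin{itemize}
\item[(H11)] There is $c>0$ such that for all $z\in\C^m$
\begin{equation}\label{eq:FGR}
\sum_{\tau>\omega_1}\Gamma_\tau\Big(
\sum_{\alpha\in\M_+,\ \lambda\cdot\alpha=\tau}z^\alpha G_\alpha\Big)
\ge c\sum_{\alpha\in\M_+}|z^\alpha|^2 .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Equation \eqref{eq:f} gives the energy identity
\[
(Lf,f)\Big|_{t=0}^{t=T}=2\int_0^T\Im(a\sigma_3f+F_0+F,Lf)\,dt .
\]
It is justified by mollifying in $x$, since $f\in C(I,H^1)\cap L^2_tW^{1,6}$ and
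$F\in L^2_tW^{1,6/5}$. \emph{By orbital stability, the left hand side is
$O(\epsilon^2)$.} On the right hand side,
\[
\Im(\sigma_3f,Lf)=\Im(f,\cV f)=O(b^2),\qquad(F,Lf)=O(\epsilon b^2).
\]
Hence
\[
\int_0^T\Im(LF_0,f)\,dt=O(\epsilon^2+\epsilon B^2).
\]
Here we substitute \eqref{eq:out}. As $\|LF_0\|_{Y^*}\lesssim B$ and
$\epsilon\le B$, we obtain
\begin{equation}\label{eq:double}
\sum_{k,l\in\M}\Im\Big[(R(\tau_k)G_k,LG_l)\int_0^Ty_k\overline y_l\,dt\Big]
=O(\epsilon B+\epsilon^{1/2}B^2).
\end{equation}
By \eqref{eq:y} we have
$\im\frac d{dt}(y_k\overline y_l)=(\tau_k-\tau_l)y_k\overline y_l+O(\epsilon b^2)$.
So the terms of \eqref{eq:double} with $\tau_k\ne\tau_l$ are
$O(\epsilon^4+\epsilon B^2)$. The other terms add up to
\[
\int_0^T\sum_\tau\Gamma_\tau\Big(\sum_{k\in\M,\ \tau_k=\tau}y_kG_k\Big)dt .
\]
By Lemma \ref{lem:pos} we may discard the frequencies $\tau\le\omega_1$. By
\eqref{eq:M} and (H11), what remains is at least a positive constant times
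$\|y\|_{L^2}^2$. Together with \eqref{eq:B}, this gives
\[
B^2\lesssim\epsilon^2+\|y\|_{L^2}^2\lesssim\epsilon B+\epsilon^{1/2}B^2 .
\]
Since $B$ is finite and $\epsilon$ is small, \eqref{eq:goal} follows.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{The two forms of hypothesis (H11)}\label{sec:compare}

In \cite[Section 10.1]{Cu11}, hypothesis (H11) is imposed at the frequency
$\omega_0$ defined by $\|\phi_{\omega_0}\|_{L^2}=\|u_0\|_{L^2}$. As $u_0$ varies,
$\omega_0$ ranges over a neighborhood of $\omega_1$. We need only the case
$\omega_0=\omega_1$. By \eqref{eq:Gamma} and the symmetry
$G^0_{0\alpha}=-\sigma_1\overline{G^0_{\alpha0}}$, the hypothesis then says that
the two sides of \eqref{eq:FGR} are comparable, with $G_\alpha$ replaced by a
coefficient $G^0_{\alpha0}\in P_c\cS$ of the normal form. We show that this
replacement has no effect.

We must first recall how the $G^0_{\mu\nu}$ are defined. This is our only use of
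the constructions of \cite{Cu11}. Sections 7--9 of that paper parametrize the
states near the orbit which have the mass of $\phi_{\omega_1}$ as
$U=e^{\im\vartheta\sigma_3}\cU(z,f)$, with $f\in\Ran P_c$. To first order,
$\cU(z,f)$ equals $\Phi+\sum_jz_j\xi_j+f$. The functions $\cU(z,0)$ and
$\partial_f\cU(z,0)G$, for $G\in P_c\cS$, have Taylor expansions at $z=0$ with
coefficients in $\cS$. At the points where $f=0$, equation \eqref{NLS} takes the
form
\begin{equation}\label{eq:NF}
\begin{aligned}
\im\dot z_j&=\lambda_jz_j+\partial_{\overline z_j}Z_0(z)+O(|z|^{2N+1})
\qquad(j>0),\\
\im\dot f&=\sum_{|\lambda\cdot(\mu-\nu)|>\omega_1}
z^\mu\overline z^\nu G^0_{\mu\nu}+O(|z|^{2N+1}),
\end{aligned}
\end{equation}
and $\dot\vartheta=\omega_1+\Theta(z)$ with $\Theta$ smooth. Here $Z_0$ is a real
polynomial whose monomials have frequency $0$ and degree at least $3$.

\begin{proposition}\label{prop:compare}
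For each $\alpha\in\M_+$ there is $\chi_\alpha\in P_c\cS$ such that
$G^0_{\alpha0}=G_\alpha+(\cH-\lambda\cdot\alpha)\chi_\alpha$. The left hand side
of \eqref{eq:FGR} is the same for the $G^0_{\alpha0}$ as for the $G_\alpha$.
\end{proposition}

\begin{proof}
Consider formal series $\psi=\Phi+\sum_{\alpha\ne0}z^\alpha\psi_\alpha$ in
$z_1,\dots,z_m$ alone, with $\psi_\alpha\in\cS$ and $\psi_{e_j}=\xi_j$. Put
\[
\Lambda=\sum_{j>0}\lambda_jz_j\partial_j,\qquad
E(\psi)=\cF(\psi)+\omega_1\sigma_3\psi-\Lambda\psi,
\]
where $\beta$ is expanded in its Taylor series at $\phi_{\omega_1}^2$. The series
$E(\psi)$ has no terms of degree $0$ or $1$. For $|\alpha|\ge2$ its coefficients
are
\begin{equation}\label{eq:hol}
E_\alpha=(\cH-\lambda\cdot\alpha)\psi_\alpha+g_\alpha ,
\end{equation}
where $g_\alpha$ is the coefficient of $z^\alpha$ in
$g(\Phi+\sum z^\gamma\psi_\gamma)$, the sum being over the nonconstant proper
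divisors $z^\gamma$ of $z^\alpha$. Call $\psi$ \emph{adapted} if $E_\alpha=0$ for
all low $\alpha$. By \eqref{eq:nonres} and induction, all adapted series have the
same low coefficients. So for $\alpha\in\M_+$ they have the same $g_\alpha$, and
their coefficients $E_\alpha$ differ by elements of
$(\cH-\lambda\cdot\alpha)\cS$. It remains to find two adapted series, one with
$P_cE_\alpha=G_\alpha$ and one with $E_\alpha=G^0_{\alpha0}$.

For the first, set $\overline z=0$ in $\Psi(\omega_1,z)$. By \eqref{eq:nonres} and
\eqref{eq:rec} we have $x_k=0$ for $k=(\alpha,0)$. So $E(\psi)$ is the Taylor
series of $\cR$ at $\omega=\omega_1$ and $\overline z=0$, as required.

For the second, the chain rule at $f=0$ gives
\[
\cF(\cU)+(\omega_1+\Theta)\sigma_3\cU-\sum_j\im\dot z_j\,\partial_j\cU
=\partial_f\cU\,(\im\dot f).
\]
Insert \eqref{eq:NF}, pass to Taylor series and set $\overline z=0$. We keep the
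names $\cU$ and $\Theta$ for the resulting series. By \eqref{eq:nonres}, no
monomial of $Z_0$ has degree $0$ or $1$ in $\overline z$, so all first derivatives
of $Z_0$ drop out. We write $\equiv$ for equality modulo high monomials not in
$\M_+$. These include all monomials of degree at least $2N+1\ge N+2$. We obtain
\[
E(\cU)+\Theta\sigma_3\cU\equiv\sum_{\alpha\in\M_+}z^\alpha G^0_{\alpha0}.
\]
The terms of degree $0$ and $1$ show that $\Theta=O(z^2)$. Since
$\lambda\cdot\alpha>0$ for $\alpha\neq0$, there is a scalar series $\eta=O(z^2)$
with $\Lambda\eta=-\Theta$. Then $\psi=e^{\eta\sigma_3}\cU$ satisfies
\[
E(\psi)=e^{\eta\sigma_3}\big(E(\cU)+\Theta\sigma_3\cU\big)
\equiv\sum_{\alpha\in\M_+}z^\alpha G^0_{\alpha0}.
\]
This is the second series, and the first assertion follows.

Finally, for $G,\chi\in P_c\cS$ we have $R(\tau)(\cH-\tau)\chi=\chi$. So replacing
$G$ by $G+(\cH-\tau)\chi$ changes $(R(\tau)G,\sigma_3G)$ by
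\[
(G,\sigma_3\chi)+(\chi,\sigma_3G)+(\chi,\sigma_3(\cH-\tau)\chi),
\]
which is real. Hence $\Gamma_\tau$ does not change.
\end{proof}

\begin{remark}
The proof shows that $G_\alpha=P_cg_\alpha$, where the $g_\alpha$ are computed
from \eqref{eq:hol} by solving $(\cH-\lambda\cdot\gamma)\psi_\gamma=-g_\gamma$ for
the low $\gamma$ with $|\gamma|\ge2$. That the golden rule can be expressed
through such an elementary recursion was observed in \cite{CM2}. As in that
paper, (H9) is needed only in the weak form \eqref{eq:nonres}.
\end{remark}

\end{document}
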